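\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cdef}[1]{\textsf{\textit{#1}}}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corox}[thmx]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
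\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Green--Griffiths--Lang--Vojta conjecture in unipotent rank 1]{An elementary proof of the Green--Griffiths--Lang--Vojta conjecture for extensions of abelian varieties by $\mathbb{G}_a$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a commutative complex algebraic group which is an extension of an abelian variety $A$ by $\mathbb{G}_a$. We give a short proof that the Zariski closure of an entire curve in $G$ is a translate of an algebraic subgroup. For $G=\mathbb{G}_a\times A$, Morrow and Vojta deduced this from theorems of Bloch--Ochiai, Kawamata, and Yamanoi. Our proof replaces all of these by the Nullstellensatz and Nevanlinna's classical estimates for one meromorphic function, and the extension need not split. We also give short proofs of the algebraic theorems of Morrow and Vojta, and we obtain the strong form of the Green--Griffiths--Lang--Vojta conjecture for closed subvarieties of $G$.
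\end{abstract}

\subjclass[2020]{32Q45 (32H30, 14L10)}
\maketitle

\section{\bf Introduction}
In this work, we use elementary methods to locate the entire curves in a closed subvariety of an extension of an abelian variety by the additive group.

The conjectures of Green, Griffiths, Lang, and Vojta predict that three properties of a complex variety are equivalent: it is of log-general type, the non-constant images of algebraic groups in it are not Zariski dense, and its non-constant entire curves all lie in one proper closed subset. For closed subvarieties of semi-abelian varieties this is known \cite{Ueno,Kawamata,Noguchi,Abram}. The analytic ingredient is the Bloch--Ochiai theorem \cite{Bloch,Ochiai,Kawamata}, with its extension by Noguchi \cite{Noguchi}, by which the Zariski closure of an entire curve in such a group is a translate of a subgroup.

Morrow and Vojta \cite{MV} took up the next case, that of a commutative algebraic group $G$ in an exact sequence
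\begin{equation}\label{eqn:G}
0\to \Ga\to G\xrightarrow{\ \pi\ } A\to 0
\end{equation}
with $A$ an abelian variety. In their terminology, $G$ has unipotent rank 1 and toric rank 0. Our main goal is a simple proof of their analytic theorem, which is the case $G=\Ga\times A$ of Theorem \ref{thmx:D}. We reprove their algebraic theorems as well, so that nothing below depends on \cite{MV}.

\subsection*{Statement of algebraic results}
The next three statements are due to Morrow and Vojta. In each of them, $k$ is algebraically closed of characteristic zero, $G$ is a $k$-group as in \eqref{eqn:G}, and $X\subseteq G$ is a closed subvariety. The terms are defined in Section \ref{sec:hyp}.

\begin{thmx}\label{thmx:A}
The Kawamata locus $Z(X)$ and the Lang-like exceptional locus $\Exc'(X)$ coincide.
\end{thmx}

\begin{thmx}\label{thmx:B}
Unless $X$ is fibered by subgroups, $Z(X)$ is a proper closed subset of $X$.
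\end{thmx}

\begin{corox}\label{corox:C}
Unless $X$ is fibered by subgroups, it is pseudo-groupless.
\end{corox}

\subsection*{Statement of complex analytic results}
We now take $k=\mC$. The sequence \eqref{eqn:G} is not assumed to split.

\begin{thmx}\label{thmx:D}
Let $G$ be as in \eqref{eqn:G}. The Zariski closure of any entire curve in $G$ is a translate of an algebraic subgroup. In particular, every closed subvariety $X\subseteq G$ is Brody hyperbolic modulo $\Exc'(X)$.
\end{thmx}

This leads to the strong form of the Green--Griffiths--Lang--Vojta conjecture.

\begin{corox}\label{corox:E}
Let $G$ be as in \eqref{eqn:G}. For a closed subvariety $X\subseteq G$, these conditions are equivalent:
\begin{enumerate}
\item $X$ is not fibered by subgroups;
\item $X$ is of log-general type;
\item $X$ is pseudo-groupless;
\item $X$ is pseudo-Brody hyperbolic.
\end{enumerate}
\end{corox}

The idea behind Theorem \ref{thmx:D} is easiest to see for a curve $(f,\psi)$ in $\Ga\times A$ whose Zariski closure has trivial stabilizer. Every rational function of $\psi$ has a negligible proximity function. The function $f$ is algebraic over these, so the same holds for $f$. As $f$ has no poles, its whole characteristic function is negligible. Thus the additive coordinate is as harmless as a linear coordinate on the universal cover of $A$, and Bloch's translation argument shows that the curve is constant. One lemma (Lemma \ref{lemma:translate}) supplies both the first and the last of these steps.

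\subsection*{Related results}
The proof in \cite[Section 6]{MV} is modeled on an arithmetic argument of Ghioca--Hu--Scanlon--Zannier \cite{GHSZ}. It uses the Bloch--Ochiai theorem, Kawamata's structure theorem for finite covers of abelian varieties \cite{KawamataChar}, resolution of singularities, and three theorems of Yamanoi. These are the degeneracy theorem in maximal Albanese dimension \cite{YamanoiAlb}, the second main theorem with truncation level one, and the estimate for intersections with subsets of codimension two \cite{YamanoiAV}. None of these results is used in our proof of Theorem \ref{thmx:D}, which in fact reproves the Bloch--Ochiai theorem for abelian varieties. We do not know an earlier proof for non-split $G$.

Several of our ideas have classical sources. Translating a curve so as to match a given jet goes back to Bloch \cite{Bloch}. Lemma \ref{lemma:translate}(2) is a form of the jet projection method \cite{Ochiai}, \cite[Chapter VI]{NO}, and it can also be read in terms of Kolchin's differential Galois theory \cite[Chapter VI]{Kolchin}. The proximity estimate for $\psi$ is a weak form of results of Noguchi--Winkelmann--Yamanoi \cite[Lemma 5.1]{NWY}, who credit an idea to R.~Kobayashi, and of Siu--Yeung \cite[Theorem A]{SY}. We follow their strategy, and Lemma \ref{lemma:translate}(1) plays the role of \cite[Lemma 2]{SY}. For a Bloch--Ochiai theorem with an auxiliary parameter, see \cite[Proposition 6.1]{CDY}. Our contribution is to pass the proximity estimate to the additive coordinate, which removes any need to study ramification or truncated counting functions, and to derive both jet statements from a single specialization.

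On the algebraic side, the closedness of $Z(X)$ is known from work of Bogomolov, Kawamata, and Abramovich \cite{Bogomolov,Kawamata,Abram}, and we include a version of the standard infinitesimal proof. Our treatment of condition (2) in Corollary \ref{corox:E} adapts the Gauss map approach to Ueno's theorem on subvarieties of abelian varieties \cite{Ueno}.

\subsection*{Organization}
Sections \ref{sec:conv}--\ref{sec:hyp} contain conventions, the textbook results that we use, and definitions. The algebraic results are proved in Section \ref{sec:alg} and the analytic ones in Section \ref{sec:an}. A reader interested only in Theorem \ref{thmx:D} may skip Theorem \ref{thm:groups} and Section \ref{sec:alg}.

\section{\bf Conventions}\label{sec:conv}
In this section, we fix our terminology.

\subsection{Algebraic geometry}
The field $k$ is algebraically closed of characteristic zero. Varieties and subvarieties are integral and of positive dimension. Closed subsets carry the reduced structure and are identified with their sets of $k$-points.

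\subsection{Group varieties}
Algebraic groups and algebraic subgroups are connected. For an irreducible closed subset $X$ of a commutative algebraic group $G$, the \cdef{stabilizer} $\Stab(X)$ is the closed, possibly disconnected, subgroup of those $a\in G$ with $X+a=X$. By dimension, it is enough that $X+a\subseteq X$.

\subsection{Entire curves}
We write $\cM$ for the field of meromorphic functions on $\mC$. An \cdef{entire curve} is a holomorphic map $\varphi$ from $\mC$ to a complex variety. The preimage of a Zariski closed set is either discrete or all of $\mC$. Hence the Zariski closure $X$ of $\varphi(\mC)$ is irreducible, the image of every open disc is Zariski dense in $X$, and $\varphi^*$ embeds $\mC(X)$ in $\cM$. We put $F_\varphi=\varphi^*\mC(X)$.

\section{\bf Preliminaries}\label{sec:prelim}
In this section, we collect standard facts about groups, rings, and meromorphic functions.

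\subsection{Algebraic groups}
We use the dimension of $\ker\pi$ mainly through the following observation.

\begin{lemma}\label{lemma:dichotomy}
Let $G$ be as in \eqref{eqn:G}, let $X\subseteq G$ be closed and irreducible, and let $Y$ be the closure of $\pi(X)$. Then either $\dim X=\dim Y$, or $X=\pi^{-1}(Y)$ and so $\Ga\subseteq\Stab(X)$.
\end{lemma}
\begin{proof}
The set $\pi^{-1}(Y)$ is irreducible of dimension $\dim Y+1$, and it contains $X$.
\end{proof}

The next facts are needed only for the algebraic results.

\begin{theorem}\label{thm:groups}
Let $H$ and $H'$ be algebraic $k$-groups.
\begin{enumerate}
\item A rational map $H\dashrightarrow H'$ defined outside a subset of codimension at least $2$ extends to a morphism \cite[Section 4.4, Theorem 1]{BLR}.
\item If $H$ or $H'$ is an abelian variety, then every morphism $H\to H'$ preserving the identity is a homomorphism \cite[Sections 3.3 and 4.1]{Brion}.
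\item An abelian variety has countably many abelian subvarieties, since each is the image of an endomorphism and the endomorphisms form a finitely generated group \cite[Section 19]{Mumford}.
\end{enumerate}
\end{theorem}

\subsection{The Nullstellensatz}
We need two of its standard forms. Neither has a Noetherian hypothesis.

\begin{theorem}[{\cite[Proposition 5.23 and Corollary 5.24]{AM}}]\label{thm:null}
Let $R\subseteq B$ be integral domains, with $B$ finitely generated as an $R$-algebra.
\begin{enumerate}
\item There is a non-zero $q\in R$ such that every homomorphism $R\to\mC$ which does not kill $q$ extends to $B$.
\item If $R$ and $B$ are fields, then $B$ is algebraic over $R$.
\end{enumerate}
\end{theorem}

\subsection{Meromorphic functions}
For $f\in\cM$ and $r\geq1$, let $m(r,f)=\frac1{2\pi}\int_0^{2\pi}\log^+|f(re^{i\theta})|\,d\theta$, let $N(r,f)$ be the counting function of the poles, and let $T(r,f)=m(r,f)+N(r,f)$. Each of these is subadditive, up to $O(1)$, on sums and on products. If $f$ is non-constant, then $T(r,f)\to\infty$. An estimate involving $o(\cdot)$ is understood to hold as $r\to\infty$ outside a set of finite measure, which may depend on the functions involved.

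\begin{theorem}[Nevanlinna; see {\cite[Chapters 1--2 and Theorem 3.1]{Hayman}}]\label{thm:nev}
For non-constant $f\in\cM$ and $j\geq 1$,
\[
T(r,1/f)=T(r,f)+O(1)\qquad\text{and}\qquad m(r,f^{(j)}/f)=o(T(r,f)).
\]
\end{theorem}

We restate these estimates in the language of rings.

\begin{lemma}\label{lemma:small}
Let $F=\mC(f_1,\dots,f_l)\subseteq\cM$ be a field different from $\mC$. Put $\tau(r)=\sum_iT(r,f_i)$ and
\[
\cP=\{f\in\cM: m(r,f)=o(\tau(r))\},\qquad \cS=\{f\in\cM:T(r,f)=o(\tau(r))\}.
\]
\begin{enumerate}
\item $\cP$ is a ring, $\cS$ is a field, $\mC\subseteq\cS\subseteq\cP$, and $F\not\subseteq\cS$.
\item Both $\cP$ and $\cS$ are integrally closed in $\cM$.
\item $f^{(j)}/f\in\cP$ for all non-zero $f\in F$ and all $j\geq0$.
\item If $f\in\cP$ is entire, then $f$ and all of its derivatives lie in $\cS$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from subadditivity, the first estimate of Theorem \ref{thm:nev}, and $\tau(r)\to\infty$. For (2), an equation $f^d+a_1f^{d-1}+\dots+a_d=0$ gives $|f|\leq1+\sum|a_i|$. Hence $m(r,f)\leq\sum m(r,a_i)+O(1)$ and $N(r,f)\leq\sum N(r,a_i)$. Part (3) follows from the second estimate, since $T(r,f)=O(\tau(r))$ for $f\in F$. In (4), $T(r,f)=m(r,f)$, so $f\in\cS$. If $f$ is non-constant, then $f'=f\cdot(f'/f)$ is again an entire element of $\cP$, and we may repeat the argument.
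\end{proof}

\section{\bf Notions of hyperbolicity}\label{sec:hyp}
In this section, we recall the definitions used in \cite{MV}. Let $X$ be a closed subvariety of a commutative algebraic $k$-group $G$.

\subsection{Algebraic notions}
We begin with the two exceptional loci.

\begin{definition}
The \cdef{Kawamata locus} $Z(X)$ is the union of those translates of non-trivial algebraic subgroups of $G$ that lie in $X$. The \cdef{Lang-like exceptional locus} $\Exc'(X)$ is the smallest closed set containing the image of every non-constant morphism $U\to X$, where $U$ is an open subset of an algebraic group with complement of codimension at least $2$. We call $X$ \cdef{pseudo-groupless} if $\Exc'(X)\neq X$.
\end{definition}

The inclusion $Z(X)\subseteq\Exc'(X)$ is immediate.

\begin{definition}
We call $X$ \cdef{fibered by subgroups} if it is the preimage of a closed subset of $G/H$ for some non-trivial algebraic subgroup $H$. Equivalently, $\Stab(X)$ is infinite.
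\end{definition}

Allowing finite $H$ here would only weaken Theorem \ref{thmx:B} and Corollary \ref{corox:C}.

\subsection{Complex notions}
Suppose now that $k=\mC$.

\begin{definition}
The variety $X$ is \cdef{Brody hyperbolic modulo} a closed subset $Z$ if $Z$ contains every non-constant entire curve in $X$. It is \cdef{pseudo-Brody hyperbolic} if this holds for some $Z\neq X$. It is of \cdef{log-general type} if $K_{\overline X}+\Delta$ is big, where $\overline X$ is a smooth projective compactification of a resolution of $X$ with simple normal crossings boundary $\Delta$.
\end{definition}

\section{\bf The Kawamata locus and the Lang-like exceptional locus}\label{sec:alg}
In this section, we prove Theorems \ref{thmx:A} and \ref{thmx:B}. Throughout, $G$ is a $k$-group as in \eqref{eqn:G} and $X\subseteq G$ is a closed subvariety.

\subsection{Proof of Theorem \ref{thmx:A}}
We first write down equations for the Kawamata locus.

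\begin{lemma}\label{lemma:closed}
The set $Z(X)$ is closed, and its formation commutes with extension of the algebraically closed field $k$.
\end{lemma}
\begin{proof}
For non-zero $v\in\Lie G$, let $\partial_v$ be the corresponding invariant vector field, and let $H_v$ be the Zariski closure of the formal arc $\exp(tv)\in G(k[[t]])$. It is irreducible and of positive dimension. It is a subgroup, because $(\exp(sv),\exp(tv))$ is Zariski dense in $H_v\times H_v$ and $\exp(sv)-\exp(tv)=\exp((s-t)v)$. Every algebraic subgroup tangent to $v$ contains $H_v$. Thus $x\in Z(X)$ if and only if $x+H_v\subseteq X$ for some $v\neq0$.

By Taylor's formula, this inclusion means that $(\partial_v^jh)(x)=0$ for all $j\geq0$ and all local equations $h$ of $X$ near $x$. These conditions are homogeneous polynomials in $v$, so they define a closed subset of $X\times\mP(\Lie G)$. Its projection $Z(X)$ is closed. The same equations serve over any extension of $k$.
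\end{proof}

\begin{theorem}[= Theorem \ref{thmx:A}]
We have $\Exc'(X)=Z(X)$.
\end{theorem}
\begin{proof}
By Lemma \ref{lemma:closed} and Theorem \ref{thm:groups}(1), it suffices to show that for a morphism $\rho\colon H\to G$ from an algebraic group, the closure $W$ of $\rho(H)$ is a translate of a subgroup. After a translation, $\rho$ preserves the identity. Then $\pi\circ\rho$ is a homomorphism by Theorem \ref{thm:groups}(2). Let $A'$ be its image and $N$ the identity component of its kernel.

If $W=\pi^{-1}(A')$, we are done. Otherwise $W\to A'$ is generically finite, by Lemma \ref{lemma:dichotomy}. Hence $\rho$ is constant on a general coset of $N$, and by density on every coset. So $\rho$ factors through $H/N$, which is finite over $A'$ and is therefore an abelian variety. By Theorem \ref{thm:groups}(2), $\rho$ is a homomorphism and $W$ is a subgroup.
\end{proof}

\subsection{Proof of Theorem \ref{thmx:B}}
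The point is that $G$ has few subgroups.

\begin{lemma}\label{lemma:countable}
Every algebraic subgroup of $G$ contains $\Ga$ or is an abelian variety, and there are only countably many of them.
\end{lemma}
\begin{proof}
Let $H$ be an algebraic subgroup with image $A'\subseteq A$. If $H\supseteq\Ga$, then $H=\pi^{-1}(A')$. Otherwise $H\cap\Ga=0$, as the characteristic is zero, and $H$ is the image of a homomorphic section of $\pi$ over $A'$. Two such sections differ by a homomorphism $A'\to\Ga$, so they agree. Now apply Theorem \ref{thm:groups}(3).
\end{proof}

\begin{theorem}[= Theorem \ref{thmx:B}]
If $X$ is not fibered by subgroups, then the closed set $Z(X)$ is not all of $X$.
\end{theorem}
\begin{proof}
By Lemma \ref{lemma:closed}, and because stabilizers also commute with field extension, we may assume that $k$ is uncountable. The set $Z(X)$ is the union of the countably many closed sets $X_H=\bigcap_{h\in H}(X-h)$, where $H$ runs over the non-trivial algebraic subgroups. A variety over an uncountable algebraically closed field is not a countable union of proper closed subsets. So $Z(X)=X$ would force $X=X_H$ for some $H$, that is, $H\subseteq\Stab(X)$.
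\end{proof}

Corollary \ref{corox:C} follows at once from Theorems \ref{thmx:A} and \ref{thmx:B}.

\section{\bf Entire curves and the Green--Griffiths--Lang--Vojta conjecture}\label{sec:an}
In this section, we prove Theorem \ref{thmx:D} and then Corollary \ref{corox:E}.

\subsection{A translation lemma}
In this subsection, $G$ may be any commutative algebraic $\mC$-group. Let $\varphi$ be an entire curve in $G$ with Zariski closure $X$. Choose a basis $\omega_1,\dots,\omega_g$ of the invariant $1$-forms on $G$, and write $\varphi^*\omega_i=v_i\,dz$. Then
\[
R_\varphi=\mC\bigl[v_i^{(j)}:1\leq i\leq g,\ j\geq0\bigr]
\]
is a ring of entire functions. Let $V\subseteq G$ be an affine open set that meets $X$. On $V$, each $\omega_i$ is a sum of forms $h_1\,dh_2$ with $h_1,h_2\in\cO(V)$. Pulling back, we can write $v_i$ as a finite sum
\begin{equation}\label{eqn:log}
v_i=\sum_\ell c_\ell\,\frac{b_\ell'}{b_\ell},\qquad c_\ell,b_\ell\in\varphi^*\cO(V),\quad b_\ell\neq0.
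\end{equation}

\begin{lemma}\label{lemma:translate}
Let $B\subseteq\cM$ be the ring generated by $R_\varphi$ and $\varphi^*\cO(V)$.
\begin{enumerate}
\item For every non-zero $s\in\varphi^*\cO(V)$, there is a relation
\[
p=c_0s+c_1s'+\dots+c_ns^{(n)}\qquad\text{with } c_j\in B\text{ and } 0\neq p\in R_\varphi.
\]
\item If $\Stab(X)=0$, then every element of $F_\varphi$ is algebraic over $\Frac R_\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $R=R_\varphi$, and let $\partial_i$ be the invariant vector fields dual to the $\omega_i$. For $h\in\cO(V)$ and $a\in G$, the derivative of $h(\varphi+a)$ is $\sum_iv_i\cdot(\partial_ih)(\varphi+a)$. By induction, for each $j\geq0$ there are finitely many $p_\ell\in R$ and $h_\ell\in\cO(V)$, \emph{independent of $a$}, such that
\begin{equation}\label{eqn:chain}
\bigl(h(\varphi+a)\bigr)^{(j)}=\sum_\ell p_\ell\cdot h_\ell(\varphi+a)
\end{equation}
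wherever $\varphi+a$ lies in $V$. In particular, $B$ is closed under differentiation.

Suppose that $J\subseteq B$ is an ideal with $J\cap R=0$. Enlarge it to a prime ideal $\mathfrak p$ with $\mathfrak p\cap R=0$, and apply Theorem \ref{thm:null}(1) to $R\subseteq B/\mathfrak p$. For every $z_0$ outside a discrete subset of $\mC$, we obtain a homomorphism $\chi\colon B\to\mC$ that kills $J$ and is evaluation at $z_0$ on $R$. The homomorphism $\chi\circ\varphi^*\colon\cO(V)\to\mC$ is evaluation at a point of $V$, which we write as $\varphi(z_0)+a$. Using \eqref{eqn:chain} first for $0$ and then for $a$, we get
\begin{equation}\label{eqn:key}
\chi\bigl((\varphi^*h)^{(j)}\bigr)=\sum_\ell p_\ell(z_0)\,h_\ell(\varphi(z_0)+a)=\bigl(h(\varphi+a)\bigr)^{(j)}(z_0)
\end{equation}
for all $h\in\cO(V)$ and $j\geq0$. If $h$ vanishes on $X\cap V$, then the left side is zero for all $j$. Hence $\varphi+a$ maps a disc around $z_0$ into $X$. The image of this disc is Zariski dense in $X+a$, so $a\in\Stab(X)$.

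(1) Write $s=\varphi^*h$, and take $J=(s,s',s'',\dots)$. If $J\cap R=0$, then \eqref{eqn:key} shows that $h(\varphi+a)$ vanishes near $z_0$. Thus $h$ vanishes on $(X+a)\cap V=X\cap V$, contrary to $s\neq0$. So $J$ contains a non-zero $p\in R$.

(2) Let $J$ be any ideal with $J\cap R=0$. Now $a=0$, so $\varphi(z_0)\in V$ and $\chi$ is evaluation at $z_0$ on all of $B$. The elements of $J$ therefore vanish outside a discrete set, and $J=0$. It follows that $(R\setminus\{0\})^{-1}B$ is a field. It contains $F_\varphi=\Frac\varphi^*\cO(V)$, and it is algebraic over $\Frac R$ by Theorem \ref{thm:null}(2).
\end{proof}

\subsection{Proof of Theorem \ref{thmx:D}}
We apply the first part of the lemma in $A$ and the second part in $G$.

\begin{theorem}[= Theorem \ref{thmx:D}]
Let $G$ be as in \eqref{eqn:G}. The Zariski closure of an entire curve $\varphi$ in $G$ is a translate of an algebraic subgroup. Every closed subvariety of $G$ is Brody hyperbolic modulo its Lang-like exceptional locus.
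\end{theorem}
\begin{proof}
The first assertion puts each non-constant entire curve of a closed subvariety in its Kawamata locus, and so implies the second.

Let $X$ be the Zariski closure of $\varphi(\mC)$. The image of $X$ in $G/\Stab(X)$ is closed with trivial stabilizer, and it suffices to show that this image is a point. The quotient group is an extension of an abelian variety by $\Ga$ or by $0$. So we allow $\ker\pi=0$, assume that $\Stab(X)=0$ and $\dim X>0$, and seek a contradiction.

Put $\psi=\pi\circ\varphi$, and let $Y\subseteq A$ be its Zariski closure. By Lemma \ref{lemma:dichotomy} (or trivially, if $\ker\pi=0$), we have $\dim X=\dim Y$. Thus $F_\varphi$ is algebraic over $F_\psi$. Let $\cP$ and $\cS$ be the rings attached to $F=F_\varphi$ in Lemma \ref{lemma:small}. The compactness of $Y$ gives a test for membership in $\cP$:
\begin{equation}\label{eqn:test}
\text{if $f\in\cP[\psi^*\cO(V)]$ for every affine open $V\subseteq A$ meeting $Y$, then $f\in\cP$.}
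\end{equation}
Indeed, cover $Y$ by finitely many compact sets $C_i$, each inside such an open set $V_i$. Write $f=\sum_\ell q_{i\ell}\,\psi^*h_{i\ell}$ with $q_{i\ell}\in\cP$ and $h_{i\ell}\in\cO(V_i)$. Since $h_{i\ell}$ is bounded on $C_i$, there is a constant $c$ with $|f|\leq c\sum_{i,\ell}|q_{i\ell}|$ outside a discrete subset of $\mC$. Hence $f\in\cP$.

\medskip\noindent
\textit{Step 1: $R_\psi\subseteq\cS$.}
Let $\omega$ be an invariant $1$-form on $A$. By \eqref{eqn:log} and Lemma \ref{lemma:small}(3), the entire function $\psi^*\omega/dz$ passes the test \eqref{eqn:test}. By Lemma \ref{lemma:small}(4), it lies in $\cS$ along with its derivatives.

\medskip\noindent
\textit{Step 2: $F_\varphi\subseteq\cP$.}
Let $f\in F_\psi$ and let $V$ be as in \eqref{eqn:test}. Write $f=b/s$ with $b,s\in\psi^*\cO(V)$. Lemma \ref{lemma:translate}(1), applied to $\psi$, gives
\[
f=\frac bp\sum_{j=0}^nc_j\,\frac{s^{(j)}}s,\qquad c_j\in R_\psi[\psi^*\cO(V)],\quad 0\neq p\in R_\psi.
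\]
By Step 1, $R_\psi$ and $1/p$ lie in the field $\cS\subseteq\cP$, and $s^{(j)}/s\in\cP$ by Lemma \ref{lemma:small}(3). So $f$ passes the test, and $F_\psi\subseteq\cP$. Since $F_\varphi$ is algebraic over the field $F_\psi$, Lemma \ref{lemma:small}(2) gives $F_\varphi\subseteq\cP$.

\medskip\noindent
\textit{Step 3: $F_\varphi\subseteq\cS$.}
Let $\omega$ be an invariant $1$-form on $G$. By \eqref{eqn:log}, Step 2, and Lemma \ref{lemma:small}(3), the entire function $\varphi^*\omega/dz$ lies in $\cP$. Hence $R_\varphi\subseteq\cS$ by Lemma \ref{lemma:small}(4). By Lemma \ref{lemma:translate}(2), every element of $F_\varphi$ is algebraic over $\cS$, and so belongs to $\cS$ by Lemma \ref{lemma:small}(2).

\medskip
This contradicts Lemma \ref{lemma:small}(1).
\end{proof}

\begin{remark}
The hypothesis on $\ker\pi$ served only to make $F_\varphi$ algebraic over $F_\psi$. It cannot be dropped. The Zariski closures of $z\mapsto(z,z^2)$ in $\Ga^2$ and of $z\mapsto(e^z,e^z)$ in $\Ga\times\Gm$ are not translates of subgroups.
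\end{remark}

\subsection{Proof of Corollary \ref{corox:E}}
Only condition (2) requires a further argument.

\begin{proof}
By Theorems \ref{thmx:A}, \ref{thmx:B}, and \ref{thmx:D}, condition (1) implies (3) and (4).

Suppose that (1) fails. By Lemma \ref{lemma:countable}, $X$ is stable under a subgroup $H$ which is $\Ga$ or a non-trivial abelian variety. Each $x\in X$ lies on $x+H$ and on a non-constant entire curve $z\mapsto x+\exp(zv)$ with $v\in\Lie H$. So (3) and (4) fail. Pulling back the $H$-torsor $X\to X/H$ to a resolution of $X/H$ gives a resolution of $X$ which is fibered in copies of $H$. Iitaka's easy addition inequality \cite[Chapter 11]{Iitaka} bounds the logarithmic Kodaira dimension $\overline\kappa$ of a fibration by that of a general fiber plus the dimension of the base. As $\overline\kappa(H)\leq0$, we get $\overline\kappa(X)\leq\dim X/H<\dim X$. So (2) fails too.

It remains to show that (1) implies (2). Let $\mu\colon\overline X\setminus\Delta\to X$ be a resolution, compactified as in Section \ref{sec:hyp} so that $\pi\circ\mu$ extends to $\overline X$, and let $n=\dim X$. By Lemma \ref{lemma:dichotomy}, $\overline X\to A$ is generically finite onto its image. Hence there are invariant $1$-forms on $A$ whose pullbacks $\eta_1,\dots,\eta_n$ have non-zero wedge product. The divisor $K$ of this product is an effective canonical divisor. On $W=\overline X\setminus\supp(K+\Delta)$, let $\xi_1,\dots,\xi_n$ be the regular vector fields dual to the $\eta_i$.

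At $w\in W$, the integrals $t_i=\int_w\eta_i$ are local analytic coordinates with $\xi_i=\partial/\partial t_i$. In these coordinates $\mu$ becomes a germ $\mu_w\colon(\mC^n,0)\to X$ with Zariski dense image. For an invariant $1$-form $\omega$ on $G$, the Taylor expansion of $\mu_w^*\omega$ is determined by the values at $w$ of the functions
\[
\xi_{i_1}\cdots\xi_{i_j}\langle\mu^*\omega,\xi_i\rangle\in\cO(W).
\]
So if $\cO(W)$ does not separate $w$ from $w'$, then $\mu_w^*\omega=\mu_{w'}^*\omega$ for all such $\omega$. The two germs then differ by a translation, and $\mu(w')-\mu(w)$ lies in the finite group $\Stab(X)$.

Since $W\times W$ is Noetherian, there are $h_1,\dots,h_l\in\cO(W)$ which separate the same pairs of points as $\cO(W)$. The map $(h_1,\dots,h_l)$ has finite fibers on a dense open set where $\mu$ is injective. For $d$ large, the functions $1,h_1,\dots,h_l$ are sections of $\cO(d(K+\Delta))$. Therefore $K+\Delta$ is big.
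\end{proof}

\end{document}
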